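\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\bd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\DN}{\Lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}

\title{An energy proof of uniqueness in the inverse source problem for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C\^arstea and Ghosh showed that a smooth positive source in the equation
\[
    \det D^2u=f(x)
\]
is determined by the Dirichlet-to-Neumann map of its convex solutions, in every dimension \(n\ge2\).  We give a short proof of their theorem, based on the energy \(\int u\det D^2u\).  It uses the second derivative test, one integration by parts formula, and the Stone--Weierstrass theorem.
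\end{abstract}

\section{Introduction}

Throughout, \(\Om\) is a bounded domain in \(\R^n\), \(n\ge2\), whose boundary is smooth and uniformly convex.  Given a positive \(f\in C^\infty(\overline\Om)\) and a boundary value \(g\in C^\infty(\bd\Om)\), there is exactly one convex function \(u_g^f\in C^\infty(\overline\Om)\) that satisfies
\begin{equation}\label{eq:MA}
    \det D^2u=f\quad\text{in }\Om,
    \qquad
    u=g\quad\text{on }\bd\Om;
\end{equation}
see \cite{CNS1}.  The inverse source problem is to find \(f\) from the Dirichlet-to-Neumann map
\[
    \DN_f(g)=\partial_\nu u_g^f|_{\bd\Om},
\]
in which \(\nu\) denotes the exterior unit normal.

The purpose of this paper is to give a simpler proof of the following theorem of C\^arstea and Ghosh \cite[Theorem~1.1]{CG}.

\begin{theorem}\label{thm:main}
Suppose that \(\Om\subset\R^n\), \(n\ge2\), is a bounded smooth uniformly convex domain and that \(f_1,f_2\in C^\infty(\overline\Om)\) are positive on \(\overline\Om\).  If
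\[
    \DN_{f_1}(g)=\DN_{f_2}(g)
    \qquad\text{for all }g\in C^\infty(\bd\Om),
\]
then \(f_1=f_2\) in \(\Om\).
\end{theorem}

The usual approach to an inverse problem for a nonlinear equation is to linearize the measurements, once \cite{Isakov} or several times \cite{KLU,FO,LLLS}.  For \eqref{eq:MA} in the plane this was done by Liimatainen and Lin \cite{LL}.  Other fully nonlinear planar equations are treated in \cite{LLW}, and equations of the form \(\det D^2u=a(x,u,\nabla u)\) in \cite{UZ1}.

The idea of using large multiples of a convex function with singular Hessian as boundary values is due to \cite{CG}, and we borrow it.  The function used there is \(\phi_\omega(x)=\frac12|P_{\omega^\perp}x|^2\), where \(P_{\omega^\perp}=\Id-\omega\otimes\omega\) and \(\omega\in\Sn\).  The solution \(u_t\) with boundary value \(t\phi_\omega\) is expanded to two terms as \(t\to\infty\), and the normal derivative of the second term yields the X-ray transform of \(f\).  This requires a regularity analysis at glancing points and two barrier constructions.  Lin \cite{Lin} extended the method to \(k\)-Hessian equations.

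The work nearest to ours, and the simplest earlier proof that we know, is that of Uhlmann and Zimmermann \cite{UZ2}.  They were the first to replace the second term of the expansion by an exact integral identity.  They show that the Cauchy data determine the gradient image of a solution, and they change variables by the gradient map to determine the integrals \(\int_\Om H(\nabla u)f\,dx\).  They then prove that \(u_t/t\) converges uniformly, deduce that its gradient converges, and pass to the limit in these integrals to obtain the X-ray transform.  Their theorem covers nonnegative \(L^1\) sources, which we do not consider.

Our proof needs no information about the gradient of a solution inside \(\Om\).  Of the steps just listed we keep only a bound in the supremum norm.  The gradient image, the change of variables, and the convergence of gradients are all replaced by an integration by parts, and no X-ray or Fourier transform is inverted.  Let \(\phi\) be convex with \(\det D^2\phi=0\), and let \(u_1,u_2\) be the solutions for \(f_1,f_2\) with boundary value \(\phi\).  Both lie within a distance of \(\phi\) that does not depend on \(\phi\).  If their normal derivatives agree, then the difference of the energies \(\int_\Om u_jf_j\,dx\) is also bounded independently of \(\phi\).  Hence
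\[
    \left|\int_\Om\phi\,(f_1-f_2)\,dx\right|\le C(\Om,f_1,f_2).
\]
Since \(\phi\) may be multiplied by any positive number, the integral is zero.  The choice \(\phi=e^{\xi\cdot x}\), \(\xi\in\R^n\), finishes the proof.

The ingredients are classical.  The energy and its first variation belong to the variational theory of the Monge--Amp\`ere equation \cite{Bakelman,Tso}, and the Lipschitz continuity of the energy in the supremum norm is familiar in the complex setting; see, for example, \cite{BB}.  Testing an integral identity with exponentials goes back to Calder\'on \cite{Calderon}.  Our contribution is the observation that the energy suffices for the inverse problem.

Section~\ref{sec:forward} recalls the forward problem and Green's formula for its linearization.  Sections~\ref{sec:large} and~\ref{sec:energy} contain the two estimates, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.  Section~\ref{sec:cylindrical}, which is not needed for that theorem, shows that the same lemmas give the restricted-data theorems of \cite{CG} and \cite{Lin}.

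\section{Forward problem and the linearized operator}\label{sec:forward}

The map \(\DN_f\) is well defined because of the next theorem.  We use no other result from the theory of the Monge--Amp\`ere equation.

\begin{theorem}[{\cite[Theorem~1.1]{CNS1}}]\label{thm:CNS}
If \(f\in C^\infty(\overline\Om)\) is positive on \(\overline\Om\) and \(g\in C^\infty(\bd\Om)\), then \eqref{eq:MA} has exactly one convex solution in \(C^\infty(\overline\Om)\).
\end{theorem}

For \(v\in C^\infty(\overline\Om)\), let \(A_v=\cof D^2v\) be the cofactor matrix of the Hessian.  It is symmetric, and its rows are divergence free by Piola's identity \cite[Section~8.1.4]{Evans}.  We may therefore write
\[
    L_vh=\tr(A_vD^2h)=\dv(A_v\nabla h).
\]
The cofactor expansion of the determinant gives
\begin{equation}\label{eq:algebra}
    \frac{d}{d\theta}\det D^2(v+\theta w)=L_{v+\theta w}w,
    \qquad
    L_vv=n\det D^2v.
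\end{equation}
For \(h,w\in C^\infty(\overline\Om)\) we have \(hL_vw-wL_vh=\dv\bigl(A_v(h\nabla w-w\nabla h)\bigr)\).  So the divergence theorem gives Green's formula
\begin{equation}\label{eq:green}
    \int_\Om h\,L_vw\,dx=\int_\Om w\,L_vh\,dx
    \qquad\text{if }w=0\text{ and }\nabla w=0\text{ on }\bd\Om.
\end{equation}

\section{Large degenerate data and a uniform bound}\label{sec:large}

We first compare a solution with a degenerate convex function that has the same boundary values.  What matters is that the bound is the same however large that function is.

\begin{lemma}\label{lem:bound}
Let \(f\in C^\infty(\overline\Om)\) be positive on \(\overline\Om\).  There is a constant \(M=M(\Om,f)\) such that, for every convex \(\phi\in C^\infty(\overline\Om)\) with \(\det D^2\phi=0\), the solution \(u\) of \eqref{eq:MA} with \(g=\phi|_{\bd\Om}\) satisfies
\[
    0\le\phi-u\le M\quad\text{on }\overline\Om.
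\]
\end{lemma}

\begin{proof}
At an interior minimum of \(\phi-u\) we would have \(0\le D^2u\le D^2\phi\), and hence \(f\le\det D^2\phi=0\).  So the minimum is attained on \(\bd\Om\), where \(\phi-u=0\).

Choose \(a>0\) with \(a^n>\max f\).  At an interior maximum of \(\phi-u+\frac a2|x|^2\) we would have \(D^2u\ge D^2\phi+a\,\Id\ge a\,\Id\), and hence \(f\ge a^n\).  So the maximum is attained on \(\bd\Om\), and we can take \(M=\frac a2\max_{\bd\Om}|x|^2\).
\end{proof}

\section{From boundary measurements to an energy estimate}\label{sec:energy}

The measurements enter through the next lemma, which concerns the energy
\[
    E(u)=\int_\Om u\det D^2u\,dx.
\]

\begin{lemma}\label{lem:energy}
Let \(u_1,u_2\in C^\infty(\overline\Om)\) be convex, with \(u_1=u_2\) and \(\partial_\nu u_1=\partial_\nu u_2\) on \(\bd\Om\).  Put \(w=u_1-u_2\) and \(v_\theta=u_2+\theta w\) for \(0\le\theta\le1\).  Then the mass \(m=\int_\Om\det D^2v_\theta\,dx\) does not depend on \(\theta\), and
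\begin{equation}\label{eq:energy}
    |E(u_1)-E(u_2)|\le(n+1)\,m\,\|w\|_{L^\infty(\Om)}.
\end{equation}
\end{lemma}

\begin{proof}
Both \(w\) and \(\nabla w\) vanish on \(\bd\Om\).  We use \eqref{eq:algebra} together with \eqref{eq:green}, first for \(h=1\) and then for \(h=v_\theta\):
\begin{align*}
    \frac{d}{d\theta}\int_\Om\det D^2v_\theta\,dx
    &=\int_\Om L_{v_\theta}w\,dx=0,\\
    \frac{d}{d\theta}E(v_\theta)
    &=\int_\Om\bigl(w\det D^2v_\theta+v_\theta L_{v_\theta}w\bigr)\,dx
     =(n+1)\int_\Om w\det D^2v_\theta\,dx.
\end{align*}
The first line shows that \(m\) is constant.  The function \(v_\theta=\theta u_1+(1-\theta)u_2\) is convex, so \(\det D^2v_\theta\ge0\), and the last integral is at most \(m\|w\|_{L^\infty(\Om)}\) in absolute value.  Integrating over \(0\le\theta\le1\) gives \eqref{eq:energy}.
\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
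Let \(\xi\in\R^n\) and \(t>0\), and put \(\phi(x)=te^{\xi\cdot x}\).  The Hessian \(D^2\phi=\phi\,\xi\otimes\xi\) is nonnegative, and it is singular because \(n\ge2\).  Let \(u_j\) be the solution with source \(f_j\) and boundary value \(\phi|_{\bd\Om}\).  By Lemma~\ref{lem:bound} there is \(M\), independent of \(t\) and \(\xi\), such that \(0\le\phi-u_j\le M\) for \(j=1,2\).  In particular \(|u_1-u_2|\le M\).

Since \(\DN_{f_1}=\DN_{f_2}\), Lemma~\ref{lem:energy} applies, with \(m=\int_\Om f_1\,dx=\int_\Om f_2\,dx\).  In the identity
\[
    \int_\Om\phi f_j\,dx=E(u_j)+\int_\Om(\phi-u_j)f_j\,dx
\]
the last term lies in \([0,mM]\).  Subtracting the case \(j=2\) from the case \(j=1\) and using \eqref{eq:energy}, we find
\[
    t\left|\int_\Om e^{\xi\cdot x}(f_1-f_2)\,dx\right|\le(n+2)\,mM.
\]
The right side does not depend on \(t\), so
\[
    \int_\Om e^{\xi\cdot x}(f_1-f_2)\,dx=0
    \qquad\text{for all }\xi\in\R^n.
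\]
The linear span of the functions \(e^{\xi\cdot x}\) is an algebra that contains the constants and separates points.  It is dense in \(C(\overline\Om)\) by the Stone--Weierstrass theorem.  Hence \(\int_\Om(f_1-f_2)^2\,dx=0\), and \(f_1=f_2\).
\end{proof}

\section{Cylindrical data and Hessian equations}\label{sec:cylindrical}

\subsection{Uniqueness from cylindrical boundary values}

By \cite[Theorem~6.1]{CG}, it is enough to measure on the cylindrical boundary values \(t\phi_\omega|_{\bd\Om}\) with \(t\) large, and by \cite{UZ2} an unbounded set of amplitudes in each direction suffices.  These refinements follow from another choice of \(h\) in \eqref{eq:green}.

\begin{theorem}\label{thm:cylindrical}
Let \(f_1,f_2\in C^\infty(\overline\Om)\) be positive on \(\overline\Om\).  Suppose that for each \(\omega\in\Sn\) the equality
\[
    \DN_{f_1}(t\phi_\omega|_{\bd\Om})=\DN_{f_2}(t\phi_\omega|_{\bd\Om})
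\]
holds for an unbounded set of \(t>0\).  Then \(f_1=f_2\) in \(\Om\).
\end{theorem}

\begin{proof}
Given \(\xi\in\R^n\), choose a unit vector \(\omega\perp\xi\) and an amplitude \(t\) for which the equality holds.  Put \(P=P_{\omega^\perp}\) and \(\phi=\frac t2|Px|^2\), so that \(D^2\phi=tP\).  Define \(u_j\), \(M\), and \(m\) for this \(\phi\) as in Section~\ref{sec:proof}, and \(w\), \(v_\theta\) as in Lemma~\ref{lem:energy}.  Note that \(A_{v_\theta}\ge0\), since \(v_\theta\) is convex.

The function \(z=\phi-v_\theta\) vanishes on \(\bd\Om\) and is nonnegative by Lemma~\ref{lem:bound}.  On \(\bd\Om\) we therefore have \(\nabla z=(\partial_\nu z)\nu\) with \(\partial_\nu z\le0\), and
\[
    \int_\Om L_{v_\theta}z\,dx
    =\int_{\bd\Om}(A_{v_\theta}\nu\cdot\nu)\,\partial_\nu z\,dS\le0.
\]
By \eqref{eq:algebra} and the constancy of the mass, this says that \(t\int_\Om\tr(A_{v_\theta}P)\,dx\le nm\).

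Now take \(h=e^{-i\xi\cdot x}\).  Since \(\xi\otimes\xi\le|\xi|^2P\), we have \(|L_{v_\theta}h|=A_{v_\theta}\xi\cdot\xi\le|\xi|^2\tr(A_{v_\theta}P)\).  Also \(f_1-f_2=\int_0^1L_{v_\theta}w\,d\theta\) by \eqref{eq:algebra}.  Thus \eqref{eq:green} gives
\[
    \left|\int_\Om e^{-i\xi\cdot x}(f_1-f_2)\,dx\right|
    =\left|\int_0^1\!\!\int_\Om w\,L_{v_\theta}h\,dx\,d\theta\right|
    \le\frac{nmM|\xi|^2}{t}.
\]
As \(t\) can be arbitrarily large, the zero extension of \(f_1-f_2\) has vanishing Fourier transform.  Hence \(f_1=f_2\).
\end{proof}

\subsection{Hessian equations}

Because it makes no use of the gradient map, the argument also applies to equations whose solutions need not be convex.  Let \(2\le k\le n\).  For a symmetric matrix \(B\), let \(\sigma_k(B)\) be the \(k\)-th elementary symmetric function of its eigenvalues, and put
\[
    T(B)=\bigl(\partial\sigma_k/\partial B_{ij}\bigr)(B),
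    \qquad
    \Gamma_k=\{B:\sigma_1(B)>0,\dots,\sigma_k(B)>0\}.
\]
We need the following standard facts.  The cone \(\Gamma_k\) is convex and is preserved by adding nonnegative matrices, and \(T\) is positive definite on it \cite{CNS3}.  For smooth \(v\), the symmetric matrix \(T(D^2v)\) has divergence free rows \cite{Reilly}.  They lead to a short proof of \cite[Theorem~1.1]{Lin}.

\begin{theorem}\label{thm:hessian}
Let \(f_1,f_2\in C^\infty(\overline\Om)\) be positive on \(\overline\Om\).  Suppose that for each orthogonal projection \(P\) of rank \(k-1\), and for an unbounded set of \(t>0\), there are \(u_1,u_2\in C^\infty(\overline\Om)\) with
\[
    D^2u_j\in\Gamma_k,\quad\sigma_k(D^2u_j)=f_j\quad\text{in }\Om,
    \qquad
    u_j=\tfrac t2|Px|^2,\quad\partial_\nu u_1=\partial_\nu u_2\quad\text{on }\bd\Om.
\]
Then \(f_1=f_2\) in \(\Om\).
\end{theorem}

\begin{proof}
Replace \(\det\) by \(\sigma_k\) and put \(A_v=T(D^2v)\).  Then \eqref{eq:green} holds as before, and \eqref{eq:algebra} holds with \(k\) in place of \(n\), by homogeneity.  The proof of Lemma~\ref{lem:bound} applies to \(\phi=\frac t2|Px|^2\) if we choose \(a^k>\max f_j\).  Indeed, \(D^2u_j\le D^2\phi\) at a point would give \(f_j\le\sigma_k(tP)=0\), and \(D^2u_j\ge a\,\Id\) would give \(f_j\ge a^k\).  The mass \(\int_\Om\sigma_k(D^2v_\theta)\,dx\) is constant by \eqref{eq:green} with \(h=1\), and \(A_{v_\theta}\ge0\) on \(\overline\Om\) because \(\Gamma_k\) is convex.  Since \(k\ge2\), every \(\xi\in\R^n\) lies in the range of some \(P\).  With this \(P\), the proof of Theorem~\ref{thm:cylindrical} bounds the Fourier transform of the zero extension of \(f_1-f_2\) at \(\xi\) by \(kmM|\xi|^2/t\), and the result follows.
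\end{proof}

\end{document}
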